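\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\des}{{\rm des}}
\newcommand{\Ehr}{{\rm Ehr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\unlucky}{{\rm unlucky}}
\newcommand{\dD}{{\mathcal D}}
\newcommand{\lL}{{\mathcal L}}
\newcommand{\pP}{{\mathcal P}}
\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\wW}{{\mathcal W}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Short proofs for some arbor polytopes]
{Short proofs for the lattice point enumeration of some arbor polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{Q}_{n,k}$ be the part of the $n$th dilate of the standard
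$n$-simplex in which the first $k$ coordinates are at most one.
Athanasiadis, Xiao and Yan proved that its Ehrhart polynomial is magic
positive, with coefficients which count words by unlucky cars. We
derive this theorem from a two-term recurrence, obtained by counting
lattice points along lines parallel to the coordinate axes. No formula
for the Ehrhart polynomial is needed and no signs occur. Their other two
main results, on gamma-positivity and on the $h^\ast$-polynomial, are
proven by one direct count each. Two of the three arguments extend to
all arbor polytopes. We also confirm for $\mathcal{Q}_{n,k}$ a
conjecture of Chapoton on the roots of the Ehrhart polynomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For integers $0 \le k \le n \le d$, let $\qQ_{n,d,k}$ be the lattice
polytope which consists of all $x \in \RR_{\ge 0}^n$ such that
\[ x_1, \dots, x_k \le 1 \qquad \text{and} \qquad
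   x_1 + \cdots + x_n \le d, \]
and write $\qQ_{n,k} = \qQ_{n,n,k}$. The purpose of this paper is to
give simpler proofs of the theorems of Athanasiadis, Xiao and
Yan~\cite{AXY26} on these polytopes.

The motivation for those theorems is the work of Chapoton~\cite{Cha25}.
Let $\tau$ be an \emph{arbor} of size $n$, that is, a rooted tree whose
vertices are sets which partition $[n] = \{1,\dots,n\}$. Write $\dD(v)$
for the union of a vertex $v$ and all its descendants. The \emph{arbor
polytope} $\qQ_\tau$ is cut out of $\RR_{\ge 0}^n$ by the inequalities
$\sum_{i \in \dD(v)} x_i \le |\dD(v)|$, one for each vertex. Attaching
the leaves $\{1\},\dots,\{k\}$ to the root $\{k+1,\dots,n\}$ gives
$\qQ_{n,k}$.

Two of Chapoton's conjectures are relevant here. One predicts, among
other things, that the polynomial which enumerates the lattice points of
$\qQ_\tau$ by their number of nonzero coordinates is palindromic and
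unimodal. We denote this polynomial by $h_{n,k}(t)$ in the case of
$\qQ_{n,k}$. The other predicts that the Ehrhart polynomial of
$\qQ_\tau$ has all its roots in $[-1,0]$. For an $n$-dimensional lattice
polytope $\qQ$, the Ehrhart polynomial $\Ehr(\qQ,m)$ counts the lattice
points of $m\qQ$, and
\[ h^\ast(\qQ,t) = (1-t)^{n+1} \sum_{m \ge 0} \Ehr(\qQ,m) \, t^m. \]
The Ehrhart polynomial is \emph{magic positive}~\cite{FH24} if it is a
nonnegative linear combination of the polynomials $t^i(1+t)^{n-i}$ for
$0 \le i \le n$. By Br\"and\'en's theorem \cite[Theorem~4.2]{Bra06},
magic positivity of $\Ehr(\qQ,t)$ implies that $h^\ast(\qQ,t)$ is
real-rooted. We quote this theorem, as is done in~\cite{AXY26}, only for
the last sentences of Theorems~\ref{thm:magic} and~\ref{thm:h-star}.
Everything else is proven from the definitions.

The statements involve the set $\wW_{n,d,k}$ of words $w \in [d]^n$
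which contain all the letters $1,\dots,k$. We write $\des(w)$ for the
number of indices $i$ with $w_i > w_{i+1}$. A second statistic comes
from the parking rule of~\cite{AXY26}, in which $n$ cars arrive in turn
at a street with spaces $1,\dots,n$. If space $w_i$ exists and is free,
the $i$th car takes it and is \emph{lucky}. If not, the car takes the
free space with the largest number and is \emph{unlucky}. The number of
unlucky cars is denoted by $\unlucky(w)$.

\begin{theorem} \label{thm:gamma}
{\rm (\cite[Theorem~1.3 and Proposition~2.2]{AXY26})}
For $0 \le k \le n$,
\[ h_{n,k}(t) = \sum_{i=0}^{\lfloor n/2 \rfloor}
   \binom{n-k}{i} \binom{n-i}{i} t^i (1+t)^{n-2i}. \]
Hence $h_{n,k}(t)$ is $\gamma$-positive, palindromic and unimodal.
\end{theorem}

\begin{theorem} \label{thm:magic}
{\rm (\cite[Theorems~1.4 and~5.1]{AXY26})}
For $0 \le k \le n \le d$,
\begin{equation} \label{eq:magic}
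n! \, \Ehr(\qQ_{n,d,k},t) = \sum_{w \in \wW_{n,d,k}}
   t^{\unlucky(w)} (1+t)^{n-\unlucky(w)}.
\end{equation}
Hence $\Ehr(\qQ_{n,d,k},t)$ is magic positive and
$h^\ast(\qQ_{n,d,k},t)$ is real-rooted.
\end{theorem}

\begin{theorem} \label{thm:h-star}
{\rm (\cite[Theorem~1.5]{AXY26})}
For $n \ge 1$ and $0 \le k \le n$,
\[ h^\ast(\qQ_{n,k},t) = \sum_{w \in \wW_{n,n,k}} t^{n-1-\des(w)}. \]
Hence this enumerator of words is real-rooted.
\end{theorem}

Theorem~\ref{thm:magic} takes the most work in~\cite{AXY26}. The proof
there starts from an alternating formula for the Ehrhart polynomial.
After a change of variable, a second inclusion-exclusion turns this
formula into an enumerator of auxiliary maps. Maps and words are then
sorted by the places where $1,\dots,k$ first occur, and two product
formulas are compared. We replace these steps by a single double count,
which expresses the number of lattice points of the polytope in terms of
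those of its coordinate facets. Magic positivity is visible in the
resulting recurrence. The cars are needed only to interpret the
coefficients: parking the first car gives the same recurrence.

Our proof of Theorem~\ref{thm:h-star} avoids the inclusion-exclusion,
MacMahon's formula and the reciprocity theorem used in~\cite{AXY26}.
Theorem~\ref{thm:gamma} was proven there by repeated Vandermonde
summation and later by Menon~\cite{Men26} through a bijection with
decorated diagrams. It becomes immediate once the coordinates equal to
one are counted separately from the larger ones.

More general results are known. Avila, Ferroni and Morales~\cite{AFM26},
who first connected lucky cars with magic positivity, treated
Pitman--Stanley polytopes. For the preorder polytopes of Athanasiadis
and Chapoton~\cite{AC26}, which include arbor polytopes,
$\gamma$-positivity is due to Zhong~\cite{Zho26} and
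Thawinrak~\cite{Tha26a}. Their magic positivity and the descent formula
for their $h^\ast$-polynomials are due to Thawinrak~\cite{Tha26b}. The
proofs in~\cite{Tha26b} start from a lattice point formula for Minkowski
sums of simplices and, for magic positivity, go on to analyze the
cancellation in a signed sum. None of these results is used here.

Sections~\ref{sec:gamma}, \ref{sec:magic} and~\ref{sec:h-star} contain
the complete proofs of the three theorems, in the order stated.
Section~\ref{sec:gen} is a supplement. It extends two of the arguments
to all arbors and proves Chapoton's conjecture on the roots for
$\qQ_{n,k}$. We write $\NN$ for the set of nonnegative integers,
$e_1,\dots,e_n$ for the standard basis of $\RR^n$ and
$x(S) = \sum_{i \in S} x_i$ for $x \in \RR^n$ and $S \subseteq [n]$.

\section{Gamma-positivity}
\label{sec:gamma}

We show that the $i$th summand in Theorem~\ref{thm:gamma} enumerates the
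lattice points with exactly $i$ coordinates larger than one.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Let us count the lattice points of $\qQ_{n,k}$ with $i$ coordinates
larger than one and $j$ coordinates equal to one, where necessarily
$2i+j \le n$. The positions of these coordinates can be chosen in
$\binom{n-k}{i} \binom{n-i}{j}$ ways. Decreased by one, the large
coordinates are $i$ arbitrary positive integers with sum at most
$n-i-j$, so they can be chosen in $\binom{n-i-j}{i}$ ways. The number of
points is therefore
\[ \binom{n-k}{i} \binom{n-i}{j} \binom{n-i-j}{i} =
   \binom{n-k}{i} \binom{n-i}{i} \binom{n-2i}{j}. \]
Multiply by $t^{i+j}$ and sum over $j$ and $i$.
\end{proof}

\section{Magic positivity}
\label{sec:magic}

Setting a coordinate of $\qQ_{n,d,k}$ equal to zero lowers $n$ and
leaves $d$ unchanged. We therefore fix $d$ and write
\[ F_{n,k} = n! \, \Ehr(\qQ_{n,d,k},t) \]
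for $0 \le k \le n \le d$, so that $F_{0,0} = 1$. We set $F_{n,k} = 0$
if $k < 0$ or $k > n$.

\begin{lemma} \label{lem:rec}
For $1 \le n \le d$ and $0 \le k \le n$,
\begin{equation} \label{eq:rec}
F_{n,k} = k(1+t) \, F_{n-1,k-1} +
          \bigl( (n-k)(1+t) + (d-n)t \bigr) F_{n-1,k}.
\end{equation}
\end{lemma}

\begin{proof}
If $k=n$, the polytope is the unit cube, $F_{n,n} = n! \, (1+t)^n$ and
the claim is clear. Let $k<n$ and $y = (1,\dots,1,d-n+1) \in \NN^n$. Fix
$m \in \NN$, let $\Lambda$ be the set of lattice points of
$m\qQ_{n,d,k}$ and let $\Lambda_i = \{x \in \Lambda : x_i = 0\}$. For
$x \in \Lambda$, set
\[ T(x) = \{ i \in [n] : x + e_i \notin \Lambda \}. \]
If $x_1 + \cdots + x_n = md$, then $T(x) = [n]$. Otherwise,
$T(x) = \{i \le k : x_i = m\}$. In both cases,
\begin{equation} \label{eq:tight}
\sum_{i \in T(x)} x_i = \sum_{i \in T(x)} m y_i.
\end{equation}
For each $i$, the lines parallel to $e_i$ partition $\Lambda$ into
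strings. Every string starts at a point of $\Lambda_i$, ends at its
unique point $x$ with $i \in T(x)$ and has $x_i + 1$ elements. Counting
$\Lambda$ in this way once for each $i$ and using~\eqref{eq:tight}, we
get
\begin{equation} \label{eq:lines}
\begin{aligned}
n \, |\Lambda| &= \sum_{x \in \Lambda} \sum_{i \in T(x)} (x_i + 1)
  = \sum_{x \in \Lambda} \sum_{i \in T(x)} (m y_i + 1) \\
 &= \sum_{i=1}^n \, (m y_i + 1) \, |\Lambda_i|.
\end{aligned}
\end{equation}
Finally, $|\Lambda_i|$ equals $\Ehr(\qQ_{n-1,d,k-1},m)$ for $i \le k$
and $\Ehr(\qQ_{n-1,d,k},m)$ for $i > k$. Multiplying~\eqref{eq:lines} by
$(n-1)!$ gives~\eqref{eq:rec} at $t=m$.
\end{proof}

Both multipliers in~\eqref{eq:rec} are combinations of $t$ and $1+t$
with coefficients in $\NN$. By induction, $F_{n,k}$ is a combination of
the $t^i(1+t)^{n-i}$ with coefficients in $\NN$, which already proves
magic positivity. It remains to identify the coefficients.

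\begin{proof}[Proof of Theorem~\ref{thm:magic}]
Let $G_{n,k}$ be the right-hand side of~\eqref{eq:magic}, taken to be
zero if $k<0$ or $k>n$. Since $G_{0,0} = 1$, it suffices to
check~\eqref{eq:rec} for $G$. Each lucky car contributes a factor $1+t$
and each unlucky car a factor $t$.

The first car parks in space $p = \min\{w_1,n\}$. Relabel $[d]$ by a
permutation which maps $[n] \sm \{p\}$ increasingly onto $[n-1]$. The
other cars then follow the parking rule for $n-1$ spaces, with
preferences in $[d]$. If $w_1 \le k$, the first car is lucky and the
letters still required have become $1,\dots,k-1$. These words contribute
$k(1+t) \, G_{n-1,k-1}$. The case $w_1 > k$ occurs only if $k<n$. Then
$p > k$, so the required letters are still $1,\dots,k$. The first car is
lucky for $n-k$ of these values of $w_1$ and unlucky for the other
$d-n$. This gives the second term of~\eqref{eq:rec}.

The real-rootedness follows from Br\"and\'en's theorem.
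\end{proof}

For instance, let $d=3$ and $s = 1+t$. The recurrence gives
$F_{2,0} = (2s+t)(s+2t)$ and $F_{2,1} = s(2s+3t)$, so that
$F_{3,1} = sF_{2,0} + 2sF_{2,1} = 6s^3 + 11s^2t + 2st^2$, in agreement
with \cite[Table~1]{AXY26}.

\begin{remark} \rm
For $k<n$, the point $y$ lies on every facet of $\qQ = \qQ_{n,d,k}$
other than the coordinate facets $\qQ \cap \{x_i = 0\}$. Cutting $\qQ$
into pyramids with apex $y$ gives
\[ n \, \vol_n(\qQ) = \sum_{i=1}^n y_i \,
   \vol_{n-1}(\qQ \cap \{x_i = 0\}), \]
an instance of a classical recursion for volumes (see~\cite{Las83}).
Equation~\eqref{eq:lines} says that the same identity holds exactly for
lattice points, once each height is increased by one.
\end{remark}

\section{The $h^\ast$-polynomial}
\label{sec:h-star}

We think of $[n] \times [m+1]$ as a board with $n$ rows and $m+1$
columns, and count certain sets of cells first by rows and then by
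columns. The next lemma is equivalent to a formula which is derived by
inclusion-exclusion in \cite[Section~4]{AXY26}. It is also an elementary
case of Oh's correspondence~\cite{Oh13} between lattice points and bases
of transversal matroids.

\begin{lemma} \label{lem:board}
For $m \in \NN$, the number $\Ehr(\qQ_{n,k},m)$ counts the $n$-element
subsets of $[n] \times [m+1]$ which meet each of the first $k$ rows.
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_k \in \{0,\dots,m\}$, with sum $s$. They extend to a
lattice point of $m\qQ_{n,k}$ in $\binom{mn-s+n-k}{n-k}$ ways, one for
each solution of $x_{k+1} + \cdots + x_n \le mn-s$ in $\NN$. The same
number counts the $n$-element subsets whose leftmost cell in row $i$
lies in column $x_i+1$ for every $i \le k$. Indeed, this condition
excludes $s$ cells, includes $k$ cells and leaves $n-k$ cells to be
chosen freely among the rest. Now sum over $x_1,\dots,x_k$.
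\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h-star}]
List the cells of an $n$-element subset of the board as
$(w_1,c_1),\dots,(w_n,c_n)$, by increasing column and, within each
column, by decreasing row. The subset meets each of the first $k$ rows
if and only if $w \in \wW_{n,n,k}$. The subsets with a given word $w$
correspond to the sequences $1 \le c_1 \le \cdots \le c_n \le m+1$ in
which $c_i < c_{i+1}$ whenever $w_i \le w_{i+1}$. This prescribes
$a = n-1-\des(w)$ strict inequalities, so there are $\binom{m+n-a}{n}$
such sequences. Since
\[ \sum_{m \ge 0} \binom{m+n-a}{n} t^m = \frac{t^a}{(1-t)^{n+1}}, \]
the formula follows from Lemma~\ref{lem:board} by summing over $w$. The
real-rootedness is the case $d=n$ of Theorem~\ref{thm:magic}.
\end{proof}

The sorting step above is the standard one from the theory of
$P$-partitions \cite[Section~3.15]{StaEC1}.

\section{Generalizations}
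\label{sec:gen}

The count~\eqref{eq:lines} uses little besides~\eqref{eq:tight}. It
yields the following statement, which covers all arbor polytopes and all
Pitman--Stanley polytopes with positive integer parameters. Their magic
positivity was first proven in~\cite{Tha26b} and~\cite{AFM26},
respectively.

\begin{proposition} \label{prop:laminar}
Let $\lL$ be a family of sets with union $[n]$, any two of which are
nested or disjoint. Let $y_1,\dots,y_n$ be positive integers and
\[ \pP = \{ x \in \RR_{\ge 0}^n : x(D) \le y(D)
   \text{ for all } D \in \lL \}. \]
Then $n! \, |m\pP \cap \NN^n|$, as a function of $m \in \NN$, is a
combination of the $m^i(1+m)^{n-i}$ with coefficients in $\NN$.
\end{proposition}

\begin{proof}
Define $\Lambda$, $\Lambda_i$ and $T(x)$ for $m\pP$ as in
Lemma~\ref{lem:rec}. The set $T(x)$ is the disjoint union of the maximal
sets among those $D \in \lL$ with $x(D) = m \, y(D)$. Hence
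\eqref{eq:tight} and~\eqref{eq:lines} hold. Since
$my_i + 1 = (1+m) + (y_i-1)m$, it suffices by induction to show that
$\pP \cap \{x_i = 0\}$ is a polytope of the same kind on
$[n] \sm \{i\}$.

Let $U$ be the union of the members of $\lL$ which avoid $i$. If
$i \in D \in \lL$ and $D \sm \{i\} \subseteq U$, then $D \sm \{i\}$ is a
disjoint union of members which avoid $i$. The inequality for $D$ is
then redundant when $x_i = 0$, and we discard $D$. If some members
containing $i$ remain, choose an element $j \notin U \cup \{i\}$ in the
smallest one. A remaining member contains $j$ if and only if it contains
$i$. We may therefore delete $i$ from these members and replace $y_j$ by
$y_i + y_j$. In either case, the resulting family covers
$[n] \sm \{i\}$ and defines $\pP \cap \{x_i = 0\}$.
\end{proof}

The argument of Section~\ref{sec:h-star} extends as well. It gives an
elementary proof of \cite[Conjecture~5.2]{AXY26}, which was settled in
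\cite[Theorem~2]{Tha26b}. The crossing-out procedure below resembles the
one used by Menon~\cite{Men26} for the lattice points of $\qQ_{n,k}$.

\begin{proposition} \label{prop:arbor}
Let $\tau$ be an arbor of size $n$. Then
$h^\ast(\qQ_\tau,t) = \sum_w t^{n-1-\des(w)}$, summed over the words
$w \in [n]^n$ which have at least $|\dD(v)|$ entries in $\dD(v)$ for
every vertex $v$.
\end{proposition}

\begin{proof}
Let $X_v = \dD(v) \times [m+1]$. By the proof of
Theorem~\ref{thm:h-star}, it suffices to match the lattice points of
$m\qQ_\tau$ with the $n$-element subsets $A$ of the board such that
$|A \cap X_v| \ge |\dD(v)|$ for all $v$.

Fix a linear order of the cells. Visit the vertices in a fixed order,
with descendants first. At the vertex $v$, perform the following step
for each $i \in v$ in turn: cross out the remaining cells of $X_v$ in
order, stop once a cell of $A$ has been crossed out, and let $x_i + 1$
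be the number of cells crossed out in this step. Until the visit to $v$
ends, only the steps with $i \in \dD(v)$ touch $X_v$, and each of them
removes one cell of $A$. Thus every step can be completed, and
\[ \sum_{i \in \dD(v)} (x_i+1) \le |X_v| = (m+1) \, |\dD(v)| \]
for all $v$, which means that $x \in m\qQ_\tau$. Conversely, given a
lattice point $x$ of $m\qQ_\tau$, these inequalities allow us to cross
out the first $x_i+1$ remaining cells of $X_v$ at the step for
$i \in v$. Let $A$ consist of the last cell of each step. Then
$|A \cap X_v| \ge |\dD(v)|$ for all $v$, and the two constructions are
inverse to each other.
\end{proof}

Our last result strengthens the magic positivity in
Theorem~\ref{thm:magic} and appears to be new. For $d=n$ it confirms
Chapoton's conjecture on the roots (see \cite[Conjecture~1.2]{AXY26})
for $\qQ_{n,k}$. The proof uses the known fact that finite differences
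preserve well separated real roots (see~\cite{BKS16}), which we prove
along the way.

\begin{theorem} \label{thm:roots}
For $0 \le k \le n \le d$, every root of $\Ehr(\qQ_{n,d,k},t)$ is real
and lies in $[-1,0)$.
\end{theorem}

\begin{proof}
The case $k=n$ of the cube is clear, so let $k<n$. For a polynomial
$q(z)$, set $\nabla_u q(z) = (q(z) - q(z-u))/u$, with $\nabla_0 q = q'$.
Then $P(u,z) = \nabla_u^k \binom{z}{n}$ is a polynomial in $u$ and $z$
of total degree $n-k$, in which $z^{n-k}$ has coefficient $1/(n-k)!$.
Inclusion-exclusion on the upper bounds for $x_1,\dots,x_k$ gives
\begin{align*}
\Ehr(\qQ_{n,d,k},t) &= \sum_{j=0}^k (-1)^j \binom{k}{j}
   \binom{dt+n-j(1+t)}{n} \\
&= (1+t)^k \, P(1+t,\,dt+n).
\end{align*}

Let $0 < u < 1$ and suppose that $q$ has degree $r \ge 2$ and real roots
$a_1 < \cdots < a_r$, with all gaps larger than $u$. At the endpoints of
the interval $(a_i+u, a_{i+1})$, the polynomial $u \nabla_u q$ takes the
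values $q(a_i+u)$ and $-q(a_{i+1}-u)$. These have opposite signs,
because $q$ does not vanish on $(a_i,a_{i+1})$. Hence $\nabla_u q$ has
one root in each of these $r-1$ intervals, and its gaps are again larger
than $u$. For $u=0$ the same holds by Rolle's theorem.

Starting from $q = \binom{z}{n}$, we find that for $0 \le u < 1$ the
polynomial $P(u,z)$ has $n-k$ distinct roots
$z_1(u) < \cdots < z_{n-k}(u)$ in $[0,n-1]$. This is also true for
$u=1$, since $P(1,z) = \binom{z-k}{n-k}$. The leading coefficient in $z$
is constant, so each $z_i$ is continuous on $[0,1]$. The function
$dt + n - z_i(1+t)$ is nonpositive at $t=-1$, since $d \ge n$, and
positive at $t=0$. It therefore vanishes at some $t_i \in [-1,0)$. The
$t_i$ are distinct, because the $z_i(u)$ are distinct for every $u$.
They exhaust the roots of $P(1+t,dt+n)$, a nonzero polynomial of degree
at most $n-k$.
\end{proof}

\end{document}
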